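\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\s}{\mathsf s}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}_{H|H}}
\newcommand{\Bimod}{H\text{-Bimod}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}\Large\bf
MODULAR INVARIANT FROBENIUS ALGEBRAS\\[2mm]
AND CONVOLUTION WITH THE RIBBON ELEMENT
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2em

\noindent{\sc Abstract}\\[3pt]
Fuchs, Schweigert and Stigner associated to each ribbon automorphism of a
finite-dimensional factorizable ribbon Hopf algebra $H$ a commutative symmetric
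Frobenius algebra in the category of $H$-bimodules. They proved that the partial
monodromy trace of its coproduct is fixed by the mapping class group of the
one-punctured torus. We give a short proof of their theorem. The Frobenius
algebra is realized as $H$ itself, with its own coproduct and the convolution
product. Modular invariance then reduces to the fact that the ribbon element $v$
and $v^{-1}$ are inverse to each other for convolution as well.

\section{Introduction}

A finite-dimensional factorizable ribbon Hopf algebra $H$, semisimple or not,
gives rise to projective representations of mapping class groups of surfaces
\cite{Ly}. In conformal field theory such representations serve as spaces of
conformal blocks. Correlators are invariant vectors in the representations
obtained by combining two chiral halves, which here means passing to the ribbon
category $\Bimod$ of $H$-bimodules. For the one-punctured torus, the mapping
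class group $\Gamma_{1;1}$ acts on the spaces $\Hom(K,X)$ of bimodule morphisms,
where $K$ is Lyubashenko's coend in $\Bimod$. Our purpose is to give a simple
proof of the following result of Fuchs, Schweigert and Stigner \cite{FSS1}.

\begin{main}
Suppose that $H$ is a finite-dimensional factorizable ribbon Hopf algebra over an
algebraically closed field of characteristic zero and that $\omega$ is a ribbon
automorphism of $H$. Write $F_\omega$ for the coregular bimodule with right
action twisted by $\omega$.
\\[2pt]
{\rm(i)} $F_\omega$ is a commutative, cocommutative and symmetric Frobenius
algebra in $\Bimod$ with trivial twist. It is special iff $H$ is semisimple.
\\[2pt]
{\rm(ii)} The partial monodromy trace $Z_\omega\in\Hom(K,F_\omega)$ of its
coproduct is non-zero and $\Gamma_{1;1}$-invariant.
\end{main}

The proof in \cite{FSS1} is a graphical calculation on the dual space $H^*$. Its
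inputs include Radford's formula for the opposite coproduct of the integral, the
relation between the pivotal and distinguished group-like elements, and the
inversion formula for the quantum Fourier transform. The same technique is
extended to higher genus in \cite{FSS3}. More recently, correlators for general
modular categories have been constructed by Woike \cite{Wo}, using the modular
microcosm principle, and by Hofer and Runkel \cite{HR}, using three-dimensional
topological field theory with defects. These results reach much further than the
theorem above, and they rest on substantial topological machinery.

None of these inputs is needed here. We replace the coregular bimodule by the
isomorphic regular bimodule $H$, which is visibly a cocommutative coalgebra in
$\Bimod$. Its Frobenius product is the convolution product $*$, whose unit is the
integral $\Lambda$. Let $\s$ be the antipode, $v$ the ribbon element and $\mu$ the
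left cointegral. After identifying $K$ with $H\otimes H$, consider
$$
  T_K(h\otimes k)=vh\otimes v^{-1}k,\qquad
  U(h\otimes k)=(h*v)\otimes(k*v^{-1})
$$
and the linear form
$$
  B(h\otimes k)=\mu(hk)=\eps\big(k*\s(h)\big).
$$
The first expression for $B$ is preserved by $T_K$ because $v^{-1}v=1$, and the
second is preserved by $U$ because $v^{-1}*v=\Lambda$. The ribbon axiom gives
$S_K=T_K^{-1}UT_K^{-1}$ for the $S$-transformation, so $B$ is modular invariant.
Finally, a morphism into $H$ is determined by its composite with $\mu$, and for
$Z_{\id}$ this composite is $B\circ S_K=B$.

Several ingredients have antecedents. The convolution product goes back to the
theory of integrals \cite{LS}, and the regular module appears as a Frobenius
algebra in a representation category in \cite{Mu,MT}. The isomorphism between the
regular and coregular bimodules is used in \cite{FSS2} to compute characters. The
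factorization of $S_K$ reflects the familiar expression of $S$ through three Dehn
twists. Relations of this type are standard in work on the modular group action
for Hopf algebras \cite{LM,Ke,SZ,Fa}. What we add is the observation that, on the
regular bimodule, the invariant of \cite{FSS1} reduces to the single form $B$,
for which invariance under each Dehn twist is a cancellation.

\medskip

Section \ref{sec:frob} fixes conventions, states the classical facts that we use,
and constructs the Frobenius algebra. For $\omega=\id_H$, part (i) of the theorem
is completed in Section \ref{sec:comm} and part (ii) is proved in Section
\ref{sec:inv}. Section \ref{sec:omega} treats general $\omega$. An appendix
recalls the standard description of $K$.

\section{The regular bimodule as a Frobenius algebra}\label{sec:frob}

\subsection{Factorizable ribbon Hopf algebras}

Let $H$ be as in the theorem, with ground field $\Bbbk$. We write
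$\Delta(x)=x_1\otimes x_2$. The R-matrix satisfies
$R\,\Delta(x)=\Delta^{\rm op}(x)\,R$, $(\Delta\otimes\id)R=R_{13}R_{23}$ and
$(\id\otimes\Delta)R=R_{13}R_{12}$, and therefore $(\s\otimes\s)R=R$
\cite[Ch.\,VIII]{Ka}. The ribbon element $v$ is central and invertible, with
$\s(v)=v$ and $\eps(v)=1$. Put $\bar v:=v^{-1}$. The remaining ribbon axiom
expresses the monodromy matrix $Q=R_{21}R$ as
\begin{equation}\label{Qv}
  Q=(v\otimes v)\,\Delta(\bar v),\qquad
  Q^{-1}=(\bar v\otimes\bar v)\,\Delta(v).
\end{equation}
For $P\in H\otimes H$ and $\alpha\in H^*$ let $f_P(\alpha):=(\alpha\otimes\id)P$.
Factorizability means that $f_Q$ is bijective.

We take two facts from the theory of integrals. First \cite{LS}, $\s$ is
bijective, the left integrals $\Lambda\in H$ and the right cointegrals
$\lambda\in H^*$, defined by
$$
  x\Lambda=\eps(x)\Lambda\qquad\text{and}\qquad\lambda(x_1)\,x_2=\lambda(x)\,1,
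$$
form one-dimensional spaces, and $\lambda(\Lambda)\neq0$ when both are non-zero.
Second \cite[Prop.\,12.4.2, Thm.\,10.5.4]{Ra}, a factorizable Hopf algebra is
unimodular, i.e.\ $\Lambda$ is also a right integral, and as a consequence
\begin{equation}\label{cyc}
  \lambda(xy)=\lambda\big(\s^2(y)\,x\big).
\end{equation}
In particular $\lambda(\s(h_1)\,x\,h_2)=\eps(h)\lambda(x)$.

The following normalization is well known, and is the one adopted in \cite{FSS1}.

\begin{lem}
One can choose $\lambda$ and $\Lambda$ such that
\begin{equation}\label{norm}
  f_Q(\lambda)=\Lambda\qquad\text{and}\qquad\lambda(\Lambda)=1.
\end{equation}
\end{lem}

\begin{proof}
Take $\lambda\ne0$, so that $z:=f_Q(\lambda)\neq0$. Since $Q=Q'\otimes Q''$
(summation understood) commutes with $\Delta(H)$, the element $z$ is central:
$$
  zh=\lambda\big(\s(h_1)Q'h_2\big)\,Q''h_3
    =\lambda\big(\s(h_1)h_2Q'\big)\,h_3Q''=hz .
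$$
Applying $\lambda$ to the first factor of $(\Delta\otimes\id)Q=R_{32}Q_{13}R_{23}$
thus gives $1\otimes z=Q\,(1\otimes z)$. Hence
$f_Q(\alpha)z=\alpha(1)z=\eps(f_Q(\alpha))z$ for all $\alpha$, so that $z$ is a
left integral. The non-zero number $\lambda(z)$ is quadratic in $\lambda$, and
rescaling $\lambda$ makes it equal to $1$.
\end{proof}

We assume \eqref{norm} from now on.

\subsection{$\Bimod$ as a ribbon category}

Finite-dimensional $H$-bimodules are the modules over the ribbon Hopf algebra
$H\otimes H^{\rm op}$, whose factors we equip with the R-matrices $R_{21}^{-1}$
and $R_{21}$ and the ribbon elements $\bar v$ and $v$. They therefore form a
ribbon category \cite[Ch.\,XIV]{Ka}, which is the one considered in \cite{FSS1}.
The tensor product is taken over $\Bbbk$, with $H$ acting through $\Delta$ on both
sides. The dual $X^\vee$, the braiding and the twist are given by
\begin{equation}\label{ribbon}
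\begin{gathered}
  (a\xi b)(x)=\xi\big(\s(a)\,x\,\s^{-1}(b)\big),\\
  c_{X,Y}(x\otimes y)=R^{-1}(y\otimes x)R,\qquad \theta_X(x)=v\,x\,\bar v .
\end{gathered}
\end{equation}
Accordingly the monodromy on $X\otimes Y$ is
\begin{equation}\label{mono}
  c_{Y,X}\circ c_{X,Y}(w)=Q^{-1}w\,Q .
\end{equation}
The morphisms $d_X\colon X^\vee\otimes X\to\Bbbk$ and
$b_X\colon\Bbbk\to X\otimes X^\vee$ are the evaluation and coevaluation of vector
spaces. As in any ribbon category, the second evaluation, which encodes the
sovereign structure, is
\begin{equation}\label{dtilde}
  \tilde d_X=d_X\circ c_{X,X^\vee}\circ(\theta_X\otimes\id)
  \colon\ X\otimes X^\vee\to\Bbbk .
\end{equation}

\subsection{The convolution product}

Let $F$ be the regular bimodule $H$. Its dual $F^\vee$ is the coregular bimodule.
Set
$$
  \pair xy:=\lambda\big(\s(x)\,y\big),\qquad \Psi(x):=\pair x{-}\in H^*,\qquad
  \mu(x):=\pair x1=\lambda(\s(x)).
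$$
From \eqref{cyc} we read off
\begin{equation}\label{pairing}
  \pair{axb}y=\pair x{\s(a)\,y\,\s^{-1}(b)}\qquad\text{and}\qquad
  \pair{\s(x)}{\s(y)}=\pair yx .
\end{equation}
The first equality says that $\Psi\colon F\to F^\vee$ is a bimodule morphism. The
cointegral property, applied to $\s(x)y$, reads
$\pair xy\,1=\pair{x_2}{y_1}\,\s(x_1)y_2$. It follows that
$x_1\pair{x_2}y=\pair{x_3}{y_1}\,x_1\s(x_2)y_2=\pair x{y_1}\,y_2$.

\begin{defi}
The \emph{convolution product} on $H$ is
\begin{equation}\label{conv}
  m_*(x\otimes y)\equiv x*y:=\pair x{y_1}\,y_2=x_1\,\pair{x_2}y .
\end{equation}
\end{defi}

\begin{prop}\label{prop:frob}
$(F,m_*,\Lambda,\Delta,\eps)$ is a Frobenius algebra in $\Bimod$, and
$\eps(x*y)=\pair xy$.
\end{prop}

\begin{proof}
The maps $\Delta$ and $\eps$ are bimodule morphisms because they are algebra maps,
and $1\mapsto\Lambda$ is one by unimodularity. The map
$m_*=(d_F\otimes\id)\circ(\Psi\otimes\Delta)$ is a composite of bimodule
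morphisms. By \eqref{conv} and coassociativity,
\begin{gather*}
  (x*y)*z=\pair x{y_1}\,y_2\,\pair{y_3}z=x*(y*z),\\
  (x*y_1)\otimes y_2=\Delta(x*y)=x_1\otimes(x_2*y).
\end{gather*}
Further, $x*\Lambda=x_1\,\lambda(\s(x_2)\Lambda)=x$. Since $\s(\Lambda)$ is a right
integral, $\Lambda*y=\lambda(\s(\Lambda))\,y$, and taking $y=\Lambda$ shows that
this scalar is $1$. The last claim is clear from \eqref{conv}.
\end{proof}

In particular $\pair{x*y}z=\pair x{y*z}$. Also, $\Psi$ is bijective, because
$x=x*\Lambda=\pair x{\Lambda_1}\Lambda_2$.

\begin{rem}\label{rem:same}
In \cite{FSS1} the product, unit, coproduct and counit of $F^\vee$ are defined as
the duals of $\Delta$, of $\eps$, of the map
$x\otimes y\mapsto x_1\lambda(\s(x_2)y)=x*y$, and of $\Lambda$. Here dualizing
reverses the order of tensor factors. The equalities
\begin{align*}
  \pair{x*y}z&=\pair x{z_2}\pair y{z_1}, & \pair\Lambda z&=\eps(z),\\
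  \pair z{x*y}&=\pair{z_1}y\pair{z_2}x,  & \pair z\Lambda&=\eps(z)
\end{align*}
show that $\Psi$ carries the four structure maps of $F$ to these four maps. All
assertions of the theorem are preserved by isomorphisms of Frobenius algebras, so
we may work with $F$.
\end{rem}

The next lemma is our main computational tool.

\begin{lem}\label{lem:tool}
For $x,y\in H$ the following hold.
\\[2pt]
{\rm(i)} $\s(x*y)=\s(y)*\s(x)$.
\\[2pt]
{\rm(ii)} $\mu(x*y)=\mu(x)\,\mu(y)$.
\\[2pt]
{\rm(iii)} $\mu(xy)=\eps(y*\s(x))$.
\\[2pt]
{\rm(iv)} A morphism $f\colon X\to H$ of left $H$-modules is determined by
$\mu\circ f$.
\end{lem}

\begin{proof}
(i) By \eqref{pairing},
$\s(y)*\s(x)=\pair{\s(y)}{\s(x_2)}\,\s(x_1)=\pair{x_2}y\,\s(x_1)$.
\\
(ii) We have $y*1=\mu(y)\,1$, so $\pair{x*y}1=\pair x{y*1}=\mu(x)\mu(y)$.
\\
(iii) Both sides equal $\lambda(\s(y)\s(x))=\pair y{\s(x)}$.
\\
(iv) By (iii), $\pair{f(w)}{\s(a)}=\mu(f(aw))$ for all $a\in H$ and $w\in X$. Now
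use that $\s$ and $\Psi$ are bijective.
\end{proof}

\section{Commutativity, symmetry and specialness}\label{sec:comm}

A Frobenius algebra is \emph{symmetric} iff its pairing yields the same morphism
to the dual object with respect to both evaluations. Since
$d_F(\Psi(x)\otimes y)=\pair xy$, for $F$ this means
\begin{equation}\label{symm}
  \tilde d_F\big(x\otimes\Psi(y)\big)=\pair xy .
\end{equation}
It is \emph{special} iff the counit composed with the unit, and the product
composed with the coproduct, are non-zero multiples of identity morphisms.

\begin{prop}\label{prop:comm}
$F$ has trivial twist and is cocommutative, commutative and symmetric. It is
special iff $H$ is semisimple.
\end{prop}

\begin{proof}
Centrality of $v$ gives $\theta_F=\id$. Cocommutativity is the axiom
$R^{-1}\Delta^{\rm op}(x)R=\Delta(x)$.

By \eqref{cyc} we have $\mu(xy)=\mu(y\,\s^2(x))$. Together with $(\s\otimes\s)R=R$
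this gives $(\mu\otimes\mu)(R^{-1}wR)=(\mu\otimes\mu)(w)$ for $w\in H\otimes H$.
Thus $\mu\circ m_*\circ c_{F,F}=\mu\circ m_*$ by Lemma \ref{lem:tool}(ii), and
commutativity follows by Lemma \ref{lem:tool}(iv).

Next, \eqref{dtilde}, $\theta_F=\id$ and naturality of the braiding give
$$
  \tilde d_F\circ(\id\otimes\Psi)=d_F\circ(\Psi\otimes\id)\circ c_{F,F}
  =\eps\circ m_*\circ c_{F,F}=\eps\circ m_* ,
$$
which is \eqref{symm}.

Finally, $x_1*x_2=x_1\lambda(\s(x_2)x_3)=\lambda(1)\,x$, so $F$ is special iff
$\eps(\Lambda)\ne0$ and $\lambda(1)\neq0$. These conditions are equivalent to
semisimplicity of $H$ and of $H^*$, respectively \cite{LS}. In characteristic zero
the former implies the latter \cite{LR}.
\end{proof}

\section{Invariance under the mapping class group}\label{sec:inv}

\subsection{The action of $\Gamma_{1;1}$}

We first recall the definitions from \cite{Ly} and \cite{FSS1}. The coend
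$K=\int^XX^\vee\otimes X$ is the space $H^*\otimes H^*=(H\otimes H)^*$, with the
jointly surjective dinatural family
\begin{equation}\label{iota}
  \iota_X(\xi\otimes x)\colon\ p\otimes q\longmapsto\xi(p\,x\,q).
\end{equation}
It is a Hopf algebra in $\Bimod$, with counit given by $\eps_K\circ\iota_X=d_X$ and
with integral $\Lambda_K=\lambda\otimes\lambda$; see Appendix \ref{app}. The
formulas
\begin{align*}
  T_K\circ\iota_X&=\iota_X\circ(\theta_{X^\vee}\otimes\id),\\
  \mathcal Q\circ(\iota_X\otimes\iota_Y)&=(\iota_X\otimes\iota_Y)\circ
     \big(\id\otimes(c_{Y^\vee,X}\circ c_{X,Y^\vee})\otimes\id\big),\\
  \rho_Y\circ(\iota_X\otimes\id)&=(d_X\otimes\id)\circ
     \big(\id\otimes(c_{Y,X}\circ c_{X,Y})\big)
\end{align*}
define morphisms $T_K\colon K\to K$, $\mathcal Q\colon K\otimes K\to K\otimes K$
and $\rho_Y\colon K\otimes Y\to Y$. One sets
$$
  S_K:=(\eps_K\otimes\id)\circ\mathcal Q\circ(\id\otimes\Lambda_K).
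$$
The group $\Gamma_{1;1}$ is generated by $S$, $T$ and the Dehn twist around the
puncture. They act on $f\in\Hom(K,Y)$ by
\begin{equation}\label{action}
  f\mapsto f\circ S_K^{-1},\qquad f\mapsto f\circ T_K^{-1},\qquad
  f\mapsto\theta_Y\circ f .
\end{equation}

\begin{defi}
The \emph{partial monodromy trace} of the coproduct of $F$ is
\begin{equation}\label{defZ}
  Z:=(\id_F\otimes\tilde d_F)\circ\big((\Delta\circ\rho_F)\otimes\id_{F^\vee}\big)
  \circ(\id_K\otimes b_F)\ \in\Hom(K,F).
\end{equation}
\end{defi}

\subsection{A factorization of $S_K$}

We parametrize $K$ by $H\otimes H$, writing $[h,k]:=\Psi(h)\otimes\Psi(k)$. Define
a linear endomorphism $U$ of $K$ by
$$
  U[h,k]:=[\,h*v,\ k*\bar v\,].
$$

\begin{lem}\label{lem:ST}
For $h,k\in H$ put $a:=f_{Q^{-1}}(\Psi(h))$ and $b:=f_Q(\Psi(k))$.
\\[2pt]
{\rm(i)} We have $T_K[h,k]=[vh,\bar vk]$,\, $\rho_Y([h,k]\otimes y)=a\,y\,b$\, and
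$S_K[h,k]=[a,b]$.
\\[2pt]
{\rm(ii)} We have $S_K=T_K^{-1}\,U\,T_K^{-1}$ and $v*\bar v=\Lambda=\bar v*v$.
\end{lem}

\begin{proof}
(i) By \eqref{ribbon} and \eqref{iota},
$(T_K\kappa)(p\otimes q)=\kappa(vp\otimes q\bar v)$ for $\kappa\in K$. This gives
the first formula, since $v$ is central and fixed by $\s$. The second is
\eqref{mono} inserted into the definition of $\rho_Y$. Comparing the definitions
of $\mathcal Q$ and $\rho_{Y^\vee}$, we then get
$$
  (\eps_K\otimes\id)\circ\mathcal Q\,\big([h,k]\otimes\iota_Y(\eta\otimes y)\big)
  =\iota_Y(a\eta b\otimes y).
$$
The right hand side takes at $p\otimes q$ the value that $\iota_Y(\eta\otimes y)$
takes at $\s(a)p\otimes q\,\s^{-1}(b)$. By joint surjectivity we may replace
$\iota_Y(\eta\otimes y)$ by $\Lambda_K$. With \eqref{cyc} this yields
$$
  (S_K[h,k])(p\otimes q)=\lambda\big(\s(a)p\big)\,\lambda\big(q\,\s^{-1}(b)\big)
  =\pair ap\,\pair bq .
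$$
(ii) By \eqref{Qv} and \eqref{conv},
$$
  a=\pair h{\bar vv_1}\,\bar vv_2=\bar v\,\big((\bar vh)*v\big),\qquad
  b=\pair k{v\bar v_1}\,v\bar v_2=v\,\big((vk)*\bar v\big).
$$
This is the asserted factorization. For $k=1$ we have $\Psi(k)=\lambda$, so
$b=\Lambda$ by \eqref{norm}. Hence $v*\bar v=\bar v\Lambda=\Lambda$. In the
finite-dimensional algebra $(H,*,\Lambda)$ a one-sided inverse is two-sided.
\end{proof}

In particular $U$ and $S_K$ are invertible.

\subsection{The partial monodromy trace}

\begin{thm}\label{thm:inv}
The morphism $Z$ is non-zero and $\Gamma_{1;1}$-invariant.
\end{thm}

We deduce this from two lemmas about the linear form $B$ on $K$ given by
$$
  B[h,k]:=\mu(hk).
$$

\begin{lem}\label{lem:B}
$B\circ T_K=B\circ U=B\circ S_K=B$.
\end{lem}

\begin{proof}
Since $v$ is central, $\mu(vh\,\bar vk)=\mu(hk)$. By Lemma \ref{lem:tool}(iii) and
(i),
$$
  B(U[h,k])=\eps\big(k*\bar v*\s(h*v)\big)=\eps\big(k*\bar v*v*\s(h)\big)
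  =\eps\big(k*\s(h)\big)=B[h,k].
$$
The claim for $S_K=T_K^{-1}UT_K^{-1}$ follows.
\end{proof}

\begin{lem}\label{lem:Z}
$\mu\circ Z=B\circ S_K$.
\end{lem}

\begin{proof}
We have $\Lambda_1\pair{\Lambda_2}x=\Lambda*x=x$ for all $x$. Hence
$b_F(1)=\Lambda_1\otimes\Psi(\Lambda_2)$ and $\Lambda_1\,\mu(\Lambda_2)=1$. By
\eqref{symm} and \eqref{conv}, the definition \eqref{defZ} therefore becomes
$Z(\kappa)=\rho_F(\kappa\otimes\Lambda_1)*\Lambda_2$. Lemma \ref{lem:tool}(ii) now
gives
\begin{equation}\label{muZ}
  \mu(Z(\kappa))=\mu\big(\rho_F(\kappa\otimes\Lambda_1)\big)\,\mu(\Lambda_2)
  =\mu\big(\rho_F(\kappa\otimes1)\big).
\end{equation}
For $\kappa=[h,k]$ this equals $\mu(ab)=B(S_K[h,k])$, by Lemma \ref{lem:ST}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
By the two lemmas, each of the morphisms $Z$, $Z\circ S_K$ and $Z\circ T_K$ gives
$B$ when composed with $\mu$. They thus coincide, by Lemma \ref{lem:tool}(iv).
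Since also $\theta_F=\id$, all three generators \eqref{action} fix $Z$. Finally,
$B[\Lambda,1]=\mu(\Lambda)=1$, so $Z\ne0$.
\end{proof}

\begin{rem}
Lyubashenko's action is a priori projective, with $(S_KT_K)^3=\zeta S_K^2$ for a
scalar $\zeta$. Composing this relation with $B$ gives $\zeta=1$, in agreement
with \cite{FSS1}.
\end{rem}

\section{Twisting by a ribbon automorphism}\label{sec:omega}

Let $\omega$ be a ribbon automorphism, i.e.\ a Hopf algebra automorphism with
$(\omega\otimes\omega)R=R$ and $\omega(v)=v$. For a bimodule $X$, let $X^\omega$
be $X$ with its right action precomposed with $\omega$. The functor
$X\mapsto X^\omega$ is the identity on underlying linear maps. By \eqref{ribbon} it
strictly preserves tensor products, duals, braiding and twist.

Consequently Propositions \ref{prop:frob} and \ref{prop:comm} hold for $F^\omega$,
with the same structure maps. As in Remark \ref{rem:same}, $\Psi$ identifies
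$F^\omega$ with the Frobenius algebra $F_\omega=(F^\vee)^\omega$ of \cite{FSS1}.
This proves part (i) of the theorem. Part (ii) is the following statement, in
which $Z_\omega$ is defined by \eqref{defZ} with $F^\omega$ in place of $F$.

\begin{prop}
The morphism $Z_\omega$ is non-zero and $\Gamma_{1;1}$-invariant.
\end{prop}

\begin{proof}
We first check that $\omega$ fixes $\lambda$ (compare \cite[Sect.\,6]{FSS3}).
Applying $\mu$ to $v*\bar v=\Lambda$ gives $\lambda(v)\lambda(\bar v)=1$, so
$\lambda(v)\ne0$. The right cointegral $\lambda\circ\omega$ is a multiple of
$\lambda$ and agrees with it on $v$. Thus $\lambda\circ\omega=\lambda$.

It follows that $\omega$ preserves $*$. The linear automorphism
$W[h,k]:=[h,\omega(k)]$ of $K$ therefore commutes with $T_K$ and $U$, and hence
with $S_K$. By Lemma \ref{lem:B}, the non-zero form $B\circ W$ is fixed by $S_K$
and $T_K$.

Formula \eqref{muZ} remains valid for $F^\omega$, because the coproduct and the
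duality morphisms are unchanged as linear maps. By Lemma \ref{lem:ST}(i) we have
$\rho_{F^\omega}([h,k]\otimes1)=a\,\omega(b)$, so that
$$
  \mu\circ Z_\omega=B\circ W\circ S_K=B\circ W .
$$
In particular $Z_\omega\neq0$. The left action on $F^\omega$ is the regular one,
so Lemma \ref{lem:tool}(iv) gives
$Z_\omega\circ S_K=Z_\omega=Z_\omega\circ T_K$. Together with
$\theta_{F^\omega}=\id$ this proves invariance.
\end{proof}

\appendix

\section{The coend and its integral}\label{app}

The description of $K$ used in Section \ref{sec:inv} is the standard one
\cite{Ly,LM}, applied to the Hopf algebra $A=H\otimes H^{\rm op}$ with antipode
$\s_A=\s\otimes\s^{-1}$. We recall the argument for completeness.

Let $A$ act on $A^*$ by $(g\kappa)(a)=\kappa(\s_A(g_1)\,a\,g_2)$. The maps
$\iota_X(\xi\otimes x)(a)=\xi(ax)$ form a dinatural family of module morphisms,
which is the family \eqref{iota}. The map $\iota_A$ is onto, as
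$\iota_A(\kappa\otimes1)=\kappa$. If $j$ is any dinatural family, then
dinaturality for the morphism $A\to X$, $a\mapsto ax$, gives
$$
  j_X(\xi\otimes x)=j_A\big(\iota_X(\xi\otimes x)\otimes1\big).
$$
Thus $j$ factors through $\iota$ by a linear map. Since $\iota_A$ is onto, this
map is unique and is a module morphism. Hence $K=A^*$.

The form $\Lambda_K=\lambda\otimes\lambda$ is a right cointegral of $A$. It is an
invariant vector of $K$, because by \eqref{cyc}
$$
  \lambda\big(\s(h_1)\,x\,h_2\big)=\eps(h)\lambda(x)
  =\lambda\big(h_2\,x\,\s^{-1}(h_1)\big).
$$
The product of $K$ is defined by
$m_K\circ(\iota_X\otimes\iota_Y)=\iota_{Y\otimes X}\circ(\id\otimes c_{X,Y^\vee\otimes Y})$,
with $X^\vee\otimes Y^\vee$ identified with $(Y\otimes X)^\vee$. By naturality the
braiding in this formula can be replaced by $c_{X,K}$, which is just the flip when
its second argument is invariant. Therefore
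$$
  m_K(\kappa\otimes\Lambda_K)(a)=\Lambda_K(a_1)\,\kappa(a_2)
  =\kappa(1)\,\Lambda_K(a)=\eps_K(\kappa)\,\Lambda_K(a),
$$
so $\Lambda_K$ is an integral of $K$. Its normalization, fixed by \eqref{norm}, is
that of \cite{FSS1}.

\end{document}
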